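\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{The optimal $W^{2,p}$ estimate for Rivi\`ere's equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sharp and Topping proved an interior $W^{2,p}$ estimate, $1<p<2$, for the system $-\Delta u=\Omega.\nabla u+f$ on the disc, when the antisymmetric potential $\Omega$ is small in $L^2$ depending on $p$. We show that the estimate holds for all potentials with $\int|\Omega|^2\le E$ exactly when $E$ is below a threshold which does not depend on $p$, and that its best constant is then comparable to $(p-1)^{-1}\exp(E/(32\pi(2-p)))$. For systems of three or more equations the threshold lies in $[32\pi/3,12\pi)$. We also find the optimal substitute for the estimate at $p=2$. The main tool is a sharp pointwise bound for $\nabla u$.
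\end{abstract}

\section{Introduction}

Let $B_1\subset\R^2$ be the unit disc, let $m\ge2$, and consider a weak solution $u\in W^{1,2}(B_1,\R^m)$ of
\begin{equation}\label{eqn}
-\Delta u=\Omega.\nabla u+f ,
\end{equation}
where $\Omega=(\Omega_1,\Omega_2)\in L^2(B_1,so(m)\otimes\R^2)$ and $\Omega.\nabla u=\Omega_1\partial_1u+\Omega_2\partial_2u$. Numerical constants will matter, so we fix the convention that $|\Omega|^2$ is the sum of the squares of all the entries of $\Omega_1$ and $\Omega_2$. Rivi\`ere \cite{Riv} discovered that harmonic maps, surfaces of prescribed mean curvature and the other critical points of conformally invariant quadratic Lagrangians solve \eqref{eqn} with $f=0$, and that the antisymmetry of $\Omega$ forces all solutions of that equation to be continuous. Sharp and Topping \cite[Theorem 1.1]{ST} proved that $f\in L^p$ with $p\in(1,2)$ implies $u\in W^{2,p}_{loc}$, and that for $U\subset\subset B_1$
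\begin{equation}\label{STest}
\|u\|_{W^{2,p}(U)}\le C(p,m,U)\big(\|f\|_{L^p(B_1)}+\|u\|_{L^1(B_1)}\big)
\end{equation}
provided $\|\Omega\|_{L^2(B_1)}\le\eta_0(p,m)$. They pointed out that some smallness is needed, and that the result is false for $p=2$.

Their theorem has since been carried over to higher dimensions by Sharp \cite{Sh}, to Morrey data by Du, Kang and Wang \cite{DKW}, and to fourth order systems by Guo, Xiang and Zheng \cite{GXZ}. At the end $p=1$, there is a $W^{2,1}$ estimate for $f\in L\ln L$ \cite{ST}, which fails for Hardy space data \cite{KQS}. For large potentials, Laurain and Rivi\`ere \cite{LR} and Lamm and Sharp \cite{LS} control certain scale invariant norms. As far as we know, three questions about \eqref{STest} itself have not been answered. How large can $\eta_0$ be, and must it shrink as $p\to2$? How does the constant depend on $p$? What is true at $p=2$?

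The answers involve the least energy at which the Liouville theorem fails:
\begin{equation}\label{Lambda}
\Lambda_m:=\inf\Big\{\int_{\R^2}|\Omega|^2\ :\ -\Delta u=\Omega.\nabla u\text{ on }\R^2\text{ for some $u$ with }0\ne\nabla u\in L^4(\R^2)\Big\}.
\end{equation}
Here $\Omega$ ranges over $L^2(\R^2,so(m)\otimes\R^2)$.

\begin{theorem}\label{main}
Let $0\le E<\Lambda_m$ and $U\subset\subset B_1$. There is $C=C(m,E,U)<\infty$ such that for every $p\in(1,2)$, every weak solution $u\in W^{1,2}(B_1,\R^m)$ of \eqref{eqn} with $f\in L^p(B_1,\R^m)$ and $\|\Omega\|_{L^2(B_1)}^2\le E$ satisfies
\begin{equation}\label{mainest}
\|u\|_{W^{2,p}(U)}\le \frac{C}{p-1}\exp\bigg(\frac{\|\Omega\|_{L^2(B_1)}^2}{32\pi(2-p)}\bigg)\big(\|f\|_{L^p(B_1)}+\|u\|_{L^1(B_1)}\big).
\end{equation}

Conversely, let $C_m(p,E)$ be the least constant for which \eqref{STest} holds with $U=B_{1/2}$ whenever $\|\Omega\|^2_{L^2(B_1)}\le E$. Then, with an absolute constant $c>0$ and for every $p\in(1,2)$,
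\begin{equation}\label{lower}
C_m(p,E)\ge\frac{c}{p-1}\exp\Big(\frac{E}{32\pi(2-p)}\Big)\ \text{ if }E<\Lambda_m,\qquad C_m(p,E)=\infty\ \text{ if }E\ge\Lambda_m.
\end{equation}
\end{theorem}

So the admissible values of $\eta_0$ are exactly those below $\sqrt{\Lambda_m}$, whatever the value of $p$. This number is not small.

\begin{theorem}[The threshold]\label{threshold}
The infimum \eqref{Lambda} is attained, and
$$\frac{32\pi}{3}\le\Lambda_m<12\pi\quad\text{for }m\ge3,\qquad\qquad\frac{32\pi}3\le\Lambda_2\le\frac{64\pi}3 .$$
\end{theorem}

For instance, $\eta_0=5.78$ works for all $p$ and $m$, while $\eta_0=6.14$ works for no $p$ when $m\ge3$. We have not found the exact value of $\Lambda_m$. The usual potential $u\otimes\nabla u-\nabla u\otimes u$ of a nonconstant harmonic map $S^2\to S^2$ has energy at least $16\pi$, so \eqref{STest} breaks down before such maps can bubble.

To describe what happens at $p=2$, set
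$$\Phi_E(t):=t^2\exp\bigg(-\sqrt{\frac{E}{4\pi}\ln(e+t)}\bigg).$$

\begin{theorem}[The borderline case]\label{border}
Let $0<E<\Lambda_m$ and $U\subset\subset B_1$. There is $C=C(m,E,U)<\infty$ such that every weak solution $u\in W^{1,2}(B_1,\R^m)$ of \eqref{eqn} with $\|\Omega\|_{L^2(B_1)}^2\le E$ and $\|f\|_{L^2(B_1)}+\|u\|_{L^1(B_1)}\le1$ satisfies
\begin{align}
\int_U\Phi_E(|\nabla^2u|)&\le C,\label{orlicz}\\
\|\nabla u\|_{L^q(U)}&\le C\sqrt q\,\exp\Big(\frac{qE}{128\pi}\Big)\qquad(2\le q<\infty),\label{Lq}
\end{align}
and, if $f=0$,
\begin{equation}\label{MT}
\int_U\exp\bigg(\frac{32\pi}{E}\Big(\ln_+\frac{|\nabla u|}{C}\Big)^2\bigg)\le C.
\end{equation}
For $U=B_{1/2}$ and every such $E$, all three estimates are optimal: $\Phi_E$ cannot be replaced by a function $\Psi\ge0$ with $\Psi(t)/\Phi_E(t)\to\infty$ as $t\to\infty$, nor $\sqrt q$ by $o(\sqrt q)$, nor $32\pi$ by a larger number.
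\end{theorem}

By passing to small discs one sees that for an arbitrary $\Omega\in L^2$ and $f\in L^2$, the function $\Phi_E(|\nabla^2u|)$ is locally integrable for every $E>0$. Integrability of the type \eqref{MT} is familiar for a single pseudo-holomorphic function, which is a holomorphic function times the exponential of a $W^{1,2}$ function \cite{BBC}.

The upper bounds in Theorems \ref{main} and \ref{border} rest on one pointwise inequality. Extend $\Omega$ by zero, and for $F\ge0$ on $B_1$ write
\begin{equation}\label{Gdef}
\begin{gathered}
\kappa:=\frac1{4\sqrt2\,\pi},\qquad I(x,r):=\int_{B_r(x)}\frac{|\Omega(z)|}{|x-z|}\,dz,\\
\cG F(x):=\int_{B_1}\frac{F(y)}{|x-y|}\,e^{\kappa I(x,|x-y|)}\,dy .
\end{gathered}
\end{equation}

\begin{theorem}[Main supporting theorem]\label{pointwise}
Let $E<\Lambda_m$ and $U\subset\subset B_1$. There is $C=C(m,E,U)<\infty$ such that if $u\in W^{1,2}(B_1,\R^m)$ weakly solves \eqref{eqn}, with $\|\Omega\|^2_{L^2(B_1)}\le E$ and $f\in L^p$ for some $p>1$, then
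$$|\nabla u|\le C\,\cG\big(|f|+\|u\|_{L^1(B_1)}\big)\qquad\text{almost everywhere in }U.$$
\end{theorem}

The constant $\kappa$ cannot be lowered. To prove Theorem \ref{pointwise} we follow the affine part of $u$ from one scale to the next, and show that everything except one explicit term is quadratic in $\Omega$, and hence summable. This idea comes from the work of Maz'ya and McOwen on equations with square-Dini coefficients \cite{MM1,MM2}. Here it is applied both to \eqref{eqn} and to its adjoint, and a uniform bound for an inverse operator on the whole plane takes the place of smallness. To pass to integral estimates we use rearrangement, in the manner of O'Neil \cite{ON} and Adams \cite{Ad}.

Section \ref{prelim} contains the bound for the inverse operator and the mapping properties of $\cG$. We prove Theorem \ref{pointwise} in Section \ref{sec_point}, and deduce the estimates of Theorems \ref{main} and \ref{border} in Sections \ref{sec_main} and \ref{sec_border}. Theorem \ref{threshold} is proved in Section \ref{sec_thr}, which relies only on Section \ref{plane}; we use the bound $\Lambda_m\le64\pi/3$ freely before then. All the optimality statements are proved in Section \ref{sec_sharp}. The classical results that we need are listed in the appendix.

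\section{Preliminaries}\label{prelim}

\subsection{Notation and scaling}

Unless we say otherwise, constants $C$ and $c>0$ depend at most on $m$, $E$ and $U$, and never on $p$. We abbreviate $\|\cdot\|_{L^p}$ to $\|\cdot\|_p$, and functions on a disc are extended by zero when convolved. An antisymmetric matrix $M$ satisfies
\begin{equation}\label{anti}
\langle Mv,v\rangle=0,\qquad |Mv|\le\tfrac1{\sqrt2}|M||v| .
\end{equation}
Equation \eqref{eqn} is preserved on replacing $u,\Omega,f$ by $u(x_0+rx)$, $r\Omega(x_0+rx)$, $r^2f(x_0+rx)$. This preserves $\int|\Omega|^2$ and turns $I(x_0,r)$ into $I(0,1)$.

Let $R(x)=-x/(2\pi|x|^2)$. For $g\in L^{4/3}(\R^2,\R^m)$, the field $R*g$ is the gradient of a solution of $-\Delta v=g$, and
\begin{equation}\label{HLS}
\|R*g\|_4+\|\nabla(R*g)\|_{4/3}\le C\|g\|_{4/3}.
\end{equation}
Conversely, if $-\Delta v=g$ and $\nabla v\in L^4(\R^2)$ then $\nabla v=R*g$, because a harmonic function in $L^4(\R^2)$ vanishes.

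\subsection{The equation on the whole plane}\label{plane}

For $\Omega\in L^2(\R^2,so(m)\otimes\R^2)$ define
$$\cS g=\Omega.(R*g),\qquad \cS^*a=\sum_{k=1}^2R_k*(\Omega_ka),\qquad \cP X=R*(\Omega.X),$$
acting on $L^{4/3}(\R^2,\R^m)$, $L^4(\R^2,\R^m)$ and $L^4(\R^2,\R^m\otimes\R^2)$ respectively. Each has norm at most $C\|\Omega\|_2$, and $\cS^*$ is the adjoint of $\cS$. The potential $\Omega$ is a competitor in \eqref{Lambda} exactly when $1-\cS$ has a kernel. The function $a-\cS^*a$ is harmonic on an open set exactly when $a$ is a distributional solution there of the adjoint equation
\begin{equation}\label{adj}
\dv(\nabla a+\Omega a)=0.
\end{equation}

\begin{lemma}\label{inverse}
If $\|\Omega\|_2^2\le E<\Lambda_m$, then $1-\cS$, $1-\cS^*$ and $1-\cP$ are invertible, with inverses of norm at most $C(m,E)$. If $\Lambda_m$ is finite, the infimum \eqref{Lambda} is attained.
\end{lemma}

\begin{proof}
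Suppose that $\limsup\|\Omega_n\|_2^2\le E'<\infty$, $\|g_n\|_{4/3}=1$ and $\|g_n-\Omega_n.X_n\|_{4/3}\to0$, where $X_n=R*g_n$. We claim that \eqref{Lambda} has a competitor of energy at most $E'$.

By H\"older's inequality $\|X_n\|_4\ge c$ for large $n$. Let $[g]=\sup_{x,r}r^{-1/2}\int_{B_r(x)}|g|$, and let $Mg$ be the maximal function. Splitting the convolution at radius $\delta$, as in \cite{Ad0}, gives $|R*g|\le C(\delta\, Mg+\delta^{-1/2}[g])$. Hence $|R*g|\le C(Mg)^{1/3}[g]^{2/3}$ and
$$\|R*g\|_4\le C\|g\|_{4/3}^{1/3}[g]^{2/3}.$$
So $[g_n]\ge c$. Replacing $g_n$, $\Omega_n$ by $r_n^{3/2}g_n(x_n+r_nx)$, $r_n\Omega_n(x_n+r_nx)$, which preserves the hypotheses, we may assume $\int_{B_1}|g_n|\ge c$. Then $\|X_n\|_{L^2(B_1)}\ge c$ for large $n$. Along a subsequence $g_n\rightharpoonup g$ in $L^{4/3}$ and $\Omega_n\rightharpoonup\Omega$ in $L^2$. By \eqref{HLS} and Rellich's theorem, $X_n\to R*g$ strongly in $L^2_{loc}$. Therefore $g=\Omega.(R*g)$ and $g\neq0$, proving the claim.

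Applied to a minimising sequence, the claim shows that \eqref{Lambda} is attained. Applied with $E'=E<\Lambda_m$, it shows that $\|g\|_{4/3}\le C(m,E)\|(1-\cS)g\|_{4/3}$ for all potentials of energy at most $E$. The method of continuity along $t\Omega$, $t\in[0,1]$, now inverts $1-\cS$, and so also its adjoint. Finally $(1-\cP)^{-1}X=X+R*(1-\cS)^{-1}(\Omega.X)$.
\end{proof}

\subsection{Estimates for the potential $\cG$}

In this subsection all functions are defined on $B_1$, and we assume
$$\alpha:=\frac{\|\Omega\|_2^2}{16\pi}\le\frac43 .$$
All constants are then absolute. Write $g^\star(r)=g^*(\pi r^2)$, where $g^*$ is the nonincreasing rearrangement of $|g|$. Given $F\ge0$, define for $t>0$
$$\omega(t)=2\pi\kappa\, e^{-t}\Omega^\star(e^{-t}),\qquad \varphi(t)=e^{-t}F^\star(e^{-t}),\qquad G(t)=(\cG F)^\star(e^{-t}),$$
and $W(t)=\int_0^t\omega$. Note that $\int_0^\infty\omega^2=2\pi\kappa^2\|\Omega\|_2^2=\alpha$.

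\begin{lemma}\label{rearr}
For all $t>0$,
\begin{equation}\label{oneD}
G(t)\le C\int_t^\infty e^{t-s}\varphi(s)\,ds+C\int_0^te^{W(t)-W(s)}\varphi(s)\,ds .
\end{equation}
\end{lemma}

\begin{proof}
Let $\rho=e^{-t}$. Put $k(r)=1/\rho$ for $r\le\rho$, and $k(r)=r^{-1}\exp(2\pi\kappa\int_\rho^r\Omega^\star)$ for $r\ge\rho$. The sum of the two integrals in \eqref{oneD} is $Q/2\pi$, where $Q=\int_{B_1} F^\star(|y|)k(|y|)\,dy$.

For $r\ge\rho$ the Hardy--Littlewood inequality gives
$$I(x,r)-I(x,\rho)\le\int_{B_r}\frac{\Omega^\star(|z|)}{\max(|z|,\rho)}\,dz\le C+2\pi\int_\rho^r\Omega^\star .$$
If $\rho\le r<r'$ and $\ell=\ln(r'/r)$, then $k(r')/k(r)\le e^{\sqrt{\alpha\ell}-\ell}\le C$ by Cauchy--Schwarz. So $k$ is comparable to a nonincreasing function, and a second use of the Hardy--Littlewood inequality gives
\begin{equation}\label{split}
\cG F(x)\le Ce^{\kappa I(x,\rho)}\big(J(x)+Q\big),\qquad J(x):=\int_{B_\rho(x)}\frac{F(y)}{|x-y|}\,dy.
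\end{equation}
Choose a set $S\subset B_1$ of measure $\pi\rho^2$ on which $\cG F\ge G(t)$. By Fubini's theorem,
$$\fint_SJ\le\frac2\rho\int_{B_\rho}F^\star(|y|)\,dy\le2Q,\qquad \fint_SI(\cdot,\rho)\le\frac2\rho\int_{B_\rho}\Omega^\star(|y|)\,dy\le C.$$
By Chebyshev's inequality, some $x\in S$ has $J(x)\le6Q$ and $I(x,\rho)\le3C$. Evaluate \eqref{split} at this point.
\end{proof}

\begin{lemma}\label{Gest}
Let $p\in(1,2)$, $q=\frac{2p}{2-p}$ and $\sigma=\frac2q=\frac{2-p}p$. Then
\begin{align}
\|\cG F\|_{4/3}&\le C\|F\|_1,\label{G1}\\
\|\cG F\|_q&\le C\big((p-1)^{-1/2}+\sigma^{-1/2}e^{\alpha/(4\sigma)}\big)\|F\|_p,\label{G2}\\
\big\||\Omega|\,\cG F\big\|_p&\le C\big((p-1)^{-1/2}+e^{\alpha/(4\sigma)}\big)\|F\|_p.\label{G3}
\end{align}
\end{lemma}

\begin{proof}
Since $W(t)-W(s)\le\sqrt{\alpha(t-s)}\le t-s+C$, \eqref{oneD} gives $e^{-t}G(t)\le C\int e^{-s}\varphi\le C\|F\|_1$. This is a bound in $L^{2,\infty}$, and it implies \eqref{G1}.

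Let $\psi=e^{-\sigma t}\varphi$ and $H=e^{-\sigma t}G$. Changing variables, and using $(gh)^*(2\tau)\le g^*(\tau)h^*(\tau)$, we have
$$\|F\|_p^p=2\pi\|\psi\|_p^p,\qquad\|\cG F\|_q^q=2\pi\|H\|_q^q,\qquad\big\||\Omega|\cG F\big\|_p\le C\|\omega H\|_p,$$
with the norms on the right taken over $(0,\infty)$. By \eqref{oneD}, $H\le C(H_1+H_2)$, where
$$H_1(t)=\int_t^\infty e^{-(1-\sigma)(s-t)}\psi(s)\,ds,\qquad H_2(t)=\int_0^te^{W(t)-W(s)-\sigma(t-s)}\psi(s)\,ds.$$
An integral operator whose kernel has $L^2$ norm at most $M$ in each variable separately maps $L^1\to L^2$ and $L^2\to L^\infty$, and hence $L^p\to L^q$, with norm at most $M$. Thus $\|H_1\|_q\le C(p-1)^{-1/2}\|\psi\|_p$, and by H\"older's inequality the same bound holds for $\|\omega H_1\|_p$.

To estimate $H_2$ on $(0,T)$, where $T\le\infty$, apply \eqref{moser} to $Z(\tau)=W(t)-W((t-\tau)_+)$ and to $Z(\tau)=W(\min(s+\tau,T))-W(s)$. This bounds the kernel in $L^2$ in each variable, and gives
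\begin{equation}\label{H2}
\|H_2\|_{L^q(0,T)}\le C\sigma^{-1/2}\exp\Big(\frac1{4\sigma}\int_0^T\omega^2\Big)\|\psi\|_p .
\end{equation}
Taking $T=\infty$ proves \eqref{G2}.

For \eqref{G3} we must remove the factor $\sigma^{-1/2}$. Divide $(0,\infty)$ into the intervals $J_i=\{t: i\sigma\le\int_t^\infty\omega^2<(i+1)\sigma\}$, $i\ge0$. Then $\int_{J_i}\omega^2\le\sigma$, and $\int_0^T\omega^2\le\alpha-i\sigma$ for $T=\sup J_i$. By H\"older's inequality and \eqref{H2},
$$\|\omega H_2\|_p\le\sum_i\sigma^{1/2}\|H_2\|_{L^q(J_i)}\le Ce^{\alpha/(4\sigma)}\sum_{i\ge0}e^{-i/4}\,\|\psi\|_p .$$
This completes the proof.
\end{proof}

\section{Proof of the pointwise estimate, Theorem \ref{pointwise}}\label{sec_point}

We first treat the homogeneous equation and its adjoint. Combining the two estimates by duality will then handle $f$.

\begin{lemma}\label{growth}
Suppose $\|\Omega\|^2_{L^2(B_r(x))}\le E<\Lambda_m$, and let $0<\rho\le r$. With $C=C(m,E)$:
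\begin{enumerate}
\item if $u\in W^{1,4}(B_r(x))$ solves $-\Delta u=\Omega.\nabla u$, then
$$\fint_{B_\rho(x)}|\nabla u|\le Cr^{-1/2}\|\nabla u\|_{L^4(B_r(x))}\,e^{\kappa I(x,r)};$$
\item if $a\in L^4(B_r(x))$ solves \eqref{adj}, then
$$\fint_{B_\rho(x)}|a|\le Cr^{-1/2}\|a\|_{L^4(B_r(x))}.$$
\end{enumerate}
\end{lemma}

\begin{proof}
By scaling we may take $B_r(x)=B_1$. Let $(\phi,\cK,\kappa_0)$ be $(\nabla u,\cP,\kappa)$ in the first case and $(a,\cS^*,0)$ in the second. Extend $\phi$ and $\Omega$ by zero and normalise $\|\phi\|_4=1$. Then $h:=\phi-\cK\phi$ is harmonic in $B_1$ with $\|h\|_4\le C$, so $|h|+|\nabla h|\le C$ on $B_{1/2}$. In both cases
$$\cK\phi(x)=\int K(x-y)[\Omega(y),\phi(y)]\,dy,$$
where $K(z)$ is a bilinear map, smooth and homogeneous of degree $-1$ in $z\ne0$. Antisymmetry enters through the inequality
\begin{equation}\label{key}
\big\langle K(z)[\Omega,V],V\big\rangle\le\kappa_0\frac{|\Omega||V|^2}{|z|}.
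\end{equation}
In the second case the left-hand side is zero. In the first, take components in the orthonormal frame $\nu=z/|z|$, $\tau=\nu^\perp$. By \eqref{anti} the left-hand side is
$$-\frac{\langle\Omega_\nu V_\nu+\Omega_\tau V_\tau,V_\nu\rangle}{2\pi|z|}=-\frac{\langle\Omega_\tau V_\tau,V_\nu\rangle}{2\pi|z|}\le\frac1{2\pi|z|}\cdot\frac{|\Omega|}{\sqrt2}\cdot\frac{|V|^2}2,$$
which is \eqref{key}.

For $k\ge0$ let $r_k=2^{-k}$, $B^k=B_{r_k}$ and $A^k=B^k\setminus B^{k+1}$. We measure $\Omega$ by
$$\epsilon_k=\|\Omega\|_{L^2(A^k)},\qquad\mu_k=r_k^{-1/2}\|\Omega\|_{L^{4/3}(B^k)},\qquad\beta_k=2^{-k}+\sum_{j=0}^k2^{j-k}\mu_j .$$
H\"older's inequality gives $\mu_k\le C\sum_{j\ge k}2^{(k-j)/2}\epsilon_j$. So by Young's inequality for sequences,
\begin{equation}\label{l2}
\sum_k(\epsilon_k^2+\beta_k^2)\le C .
\end{equation}
On $B^k$ we compare $\phi$ with the constant
$$V_k=h(0)+\int_{|y|>r_k}K(-y)[\Omega,\phi]\,dy .$$
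Set
$$D_k=\Big(\fint_{B^k}|\phi|^4\Big)^{1/4},\qquad e_k=\Big(\fint_{B^k}|\phi-V_k|^4\Big)^{1/4},$$
$$\bar D_k=\max(1,D_0,\dots,D_k),\qquad Y_k=\max(1,|V_0|,\dots,|V_k|).$$
Clearly $\bar D_2+Y_2\le C$.

\emph{Step 1: $e_k\le C\beta_k(\bar D_k+|V_k|)$ for $k\ge2$.}
Write $r=r_k$. Take a cut-off function $\chi$ supported in $B_{2r}$, equal to $1$ on $B_r$, with $|\nabla\chi|\le C/r$. From $\phi=h+\cK\phi$ we get
\begin{equation}\label{comm}
(1-\cK)\big(\chi(\phi-V_k)\big)=\chi\,(h-h(0))+\cK(\chi V_k)+\int L(\cdot,y)[\Omega,\phi]\,dy,
\end{equation}
where
$$L(x,y)=(\chi(x)-\chi(y))K(x-y)-\chi(x)1_{\{|y|>r\}}K(-y).$$
If $|y|\le4r$ then $|L|\le C/(r+|x|)$. If $|y|>4r$ then $|L|=\chi(x)|K(x-y)-K(-y)|\le C\chi(x)r/|y|^2$. In either case $\|L(\cdot,y)\|_4\le Cr^{3/2}(r+|y|)^{-2}$. After multiplication by $r^{-1/2}$, the $L^4$ norms of the three terms on the right of \eqref{comm} are therefore at most $C2^{-k}$, $C\mu_{k-1}|V_k|$ and
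$$Cr\int\frac{|\Omega||\phi|}{(r+|y|)^2}\,dy\le C\sum_{j=0}^k\frac{r_k}{r_j^2}\int_{B^j}|\Omega||\phi|\le C\sum_{j=0}^k2^{j-k}\mu_jD_j$$
respectively. The claim follows from Lemma \ref{inverse}.

\emph{Step 2: $\bar D_k\le CY_k$, and hence $e_k\le C\beta_kY_k$, for $k\ge2$.}
By Step 1, $D_k\le|V_k|+e_k\le C_1|V_k|+C_1\beta_k\bar D_k$. If $C_1\beta_k\le\frac12$, then either $\bar D_k=\bar D_{k-1}$, or $\bar D_k=D_k\le2C_1Y_k$. By \eqref{l2} there are at most $C$ other indices $k$, and for these we use the trivial bound $\bar D_k\le\sqrt2\,\bar D_{k-1}$. As $Y_k$ is nondecreasing, the claim follows by induction.

\emph{Step 3: the growth of $V_k$.}
For $k\ge2$ write $V_{k+1}=V_k+Z_k+Z_k'$, where
$$Z_k=\int_{A^k}K(-y)[\Omega,V_k]\,dy,\qquad Z_k'=\int_{A^k}K(-y)[\Omega,\phi-V_k]\,dy .$$
Then $|Z_k|\le C\epsilon_k|V_k|$ and $|Z_k'|\le C\epsilon_ke_k\le C\epsilon_k\beta_kY_k$. With $I_k=\int_{A^k}|\Omega|/|y|$, inequality \eqref{key} gives
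$$|V_k+Z_k|^2\le(1+2\kappa_0I_k+C\epsilon_k^2)|V_k|^2 .$$
Consequently $Y_{k+1}\le Y_k\exp(\kappa_0I_k+C\epsilon_k^2+C\epsilon_k\beta_k)$. By \eqref{l2} and Step 2, $D_k\le CY_k\le Ce^{\kappa_0I(0,1)}$ for all $k$, which proves both parts.
\end{proof}

\begin{lemma}\label{green}
Let $\|\Omega\|_{L^2(B_1)}^2\le E<\Lambda_m$ and $f\in L^p(B_1,\R^m)$, $p>1$. Then \eqref{eqn} has a solution $v\in W^{1,2}(B_1,\R^m)$ with $|\nabla v|\le C\,\cG|f|$ almost everywhere and $\|v\|_{L^1(B_1)}\le C\|f\|_1$.
\end{lemma}

\begin{proof}
Suppose first that $f\in L^{4/3}$, and let $Tf=R*(1-\cS)^{-1}f$. This is the gradient of a solution of \eqref{eqn} on $\R^2$, and $\|Tf\|_4\le C\|f\|_{4/3}$. We claim that
\begin{equation}\label{offdiag}
\|Tf\|_{L^4(B_r(x))}\le Cr^{-1/2}\|f\|_1\qquad\text{if $f=0$ on }B_{2r}(x).
\end{equation}
Let $X$ be supported in $B_r(x)$ with $\|X\|_{4/3}=1$. Then $\int\langle X,Tf\rangle=\int\langle a,f\rangle$, where $a=-(1-\cS^*)^{-1}\sum_kR_k*X_k$. We have $\|a\|_4\le C$, and $a$ solves \eqref{adj} outside $\overline{B_r(x)}$. The second part of Lemma \ref{growth}, applied on $B_r(y)$, gives $|a(y)|\le Cr^{-1/2}$ for almost every $y\notin B_{2r}(x)$. This proves \eqref{offdiag}.

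Now fix $x\in B_1$ and $\delta>0$. For $j\ge0$ let $\rho_j=2^j\delta$, and let $f_j$ be the part of $f$ on $\{2\rho_j\le|y-x|<4\rho_j\}$. Only finitely many $f_j$ are nonzero. The first part of Lemma \ref{growth} on $B_{\rho_j}(x)$, together with \eqref{offdiag}, gives
$$\fint_{B_\delta(x)}|Tf_j|\le C\rho_j^{-1}\|f_j\|_1\,e^{\kappa I(x,\rho_j)}\le C\,\cG|f_j|(x).$$
Summing, and using the $L^4$ bound for the remaining part of $f$,
$$\fint_{B_\delta(x)}|Tf|\le C\,\cG|f|(x)+C\delta^{-1/2}\|f\|_{L^{4/3}(B_{2\delta}(x))}.$$
The last term is $O(\delta)$ at Lebesgue points of $|f|^{4/3}$. Hence $|Tf|\le C\cG|f|$ almost everywhere in $B_1$. Let $v$ have gradient $Tf$ and mean zero on $B_1$. Then $\|v\|_{L^1(B_1)}\le C\|f\|_1$ by \eqref{G1} and Poincar\'e's inequality.

If $p<4/3$, apply this to the truncations $f1_{\{|f|\le n\}}$. By linearity and \eqref{G2}, the resulting solutions converge in $W^{1,2}(B_1)$, and the limit has the required properties.
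\end{proof}

We can now prove Theorem \ref{pointwise}. Put $F=|f|+\|u\|_{L^1(B_1)}$ and $u_0=u-v$, with $v$ from Lemma \ref{green}. Then $u_0$ solves the homogeneous equation and $\|u_0\|_{L^1(B_1)}\le C\|F\|_1$. By \cite[Theorem 1.1]{ST}, $u_0\in W^{2,4/3}_{loc}$. For $\frac12\le s<t<1$ take a standard cut-off function $\chi$ between $B_s$ and $B_t$. Then $g=-\Delta(\chi u_0)$ satisfies
$$(1-\cS)g=-2\nabla\chi.\nabla u_0-u_0\Delta\chi-(\Omega.\nabla\chi)u_0 .$$
Lemma \ref{inverse}, \eqref{HLS}, the embedding $W^{1,4/3}\hookrightarrow L^4$ and \eqref{GN} give
\begin{align*}
\|\nabla^2u_0\|_{L^{4/3}(B_s)}&\le C(t-s)^{-2}\|u_0\|_{W^{1,4/3}(B_t)}\\
&\le\tfrac12\|\nabla^2u_0\|_{L^{4/3}(B_t)}+C(t-s)^{-5}\|u_0\|_{L^1(B_1)} .
\end{align*}
By Lemma \ref{absorb} and Sobolev's inequality, $\|\nabla u_0\|_{L^4(B_s)}\le C(m,E,s)\|F\|_1$ for each $s<1$. Applying Lemma \ref{growth} on discs of radius $\frac12\operatorname{dist}(U,\partial B_1)$, we find
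$$|\nabla u_0(x)|\le C\|F\|_1\,e^{\kappa I(x,2)}\qquad\text{for almost every }x\in U.$$
Finally, $I(x,2)-I(x,r)\le\sqrt{2\pi E\ln(2/r)}$ for $r\le2$, so $e^{\kappa I(x,2)}\le Cr^{-1}e^{\kappa I(x,r)}$. Thus $\|F\|_1e^{\kappa I(x,2)}\le C\cG F(x)$, and the theorem follows.

\section{Proof of the $W^{2,p}$ estimate, Theorem \ref{main}}\label{sec_main}

Here we prove \eqref{mainest}. We may assume that $U\subset\subset U'\subset\subset B_1$ are concentric discs, and that $\|f\|_p+\|u\|_{L^1(B_1)}=1$.

Suppose first that $p\ge4/3$. Theorem \ref{pointwise} and \eqref{G3} give $\|\Delta u\|_{L^p(U')}\le Ce^{\alpha/(4\sigma)}$, where
\begin{equation}\label{exponent}
\frac{\alpha}{4\sigma}=\frac{\|\Omega\|_2^2}{32\pi(2-p)}-\frac{\|\Omega\|_2^2}{64\pi}.
\end{equation}
The interior Calder\'on--Zygmund estimate is uniform for $p\in[4/3,2]$, so \eqref{mainest} follows.

As $p\to1$ this argument would give only $(p-1)^{-3/2}$. To get the right power we use the conservation law of \cite{Riv}, as was done for $L\ln L$ data in \cite{ST}. Rivi\`ere constructed his gauge for small potentials. It exists in the whole range that we need.

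\begin{lemma}\label{gauge}
If $\|\Omega\|_{L^2(\R^2)}^2\le E<\Lambda_m$, there are matrix-valued functions $A,B$ on $\R^2$ with
$$\nabla A-A\Omega=\nabla^\perp B,\qquad \|A\|_\infty+\|A^{-1}\|_\infty+\|\nabla A\|_2+\|\nabla B\|_2\le C(m,E).$$
\end{lemma}

\begin{proof}
Let $\Omega\in C_c^\infty$ at first. For $e\in\R^m$ put $a=e+(1-\cS^*)^{-1}\sum_kR_k*(\Omega_ke)$. Then $a=e+\sum_kR_k*(\Omega_ka)$. So $a$ is a smooth solution of \eqref{adj}, harmonic near infinity, and $a\to e$ there. Letting $r\to\infty$ in the second part of Lemma \ref{growth} gives $|a(x)|\le C|e|$ for all $x$. Hence also $\|\nabla a\|_2\le C\|\Omega a\|_2\le C|e|$.

When $\Omega$ is viewed as a one-form, both \eqref{adj} and $\int|\Omega|^2$ are conformally invariant. So the same argument applies to $\tilde a(z)=a(x+1/z)$, $z\in\C$, which has a removable singularity at $0$. Since $\tilde a(0)=e$ and $\tilde a(\infty)=a(x)$, it gives $|e|\le C|a(x)|$.

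Define $A$ by $A(x)^Te=a(x)$. Transposing \eqref{adj} gives $\dv(\nabla A-A\Omega)=0$, and this provides $B$. For general $\Omega$, truncate and mollify, which does not increase the energy. Then pass to a limit, weakly in $W^{1,2}_{loc}$ and almost everywhere.
\end{proof}

Now let $p\le4/3$, so that $q=\frac{2p}{2-p}\le4$. Take $\chi\in C_c^\infty(U')$ equal to $1$ on $U$. Then $v=\chi u\in W^{2,p}(\R^2)$ solves \eqref{eqn} with $f$ replaced by
$$f'=\chi f-2\nabla\chi.\nabla u-u\Delta\chi-(\Omega.\nabla\chi)u .$$
Theorem \ref{pointwise} and \eqref{G1} bound $u$ in $W^{1,4/3}(U')$, and hence in $L^4(U')$. So $\|f'\|_p\le C$. By \eqref{G2} we also have $\|\nabla v\|_q\le C(p-1)^{-1/2}$. The compactly supported field $A\nabla v$ satisfies
$$\dv(A\nabla v)=\nabla^\perp B.\nabla v-Af',\qquad\curl(A\nabla v)=\nabla^\perp A.\nabla v .$$
Its gradient is obtained from its divergence and curl by second order Riesz transforms. Therefore \eqref{CZ} and \eqref{jac} give
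$$\|\nabla(A\nabla v)\|_p\le C\|\nabla v\|_q+\frac C{p-1}\|f'\|_p\le\frac C{p-1}.$$
Since $\|\nabla^2v\|_p\le C\|\nabla(A\nabla v)\|_p+C\|\nabla A\|_2\|\nabla v\|_q$, this proves \eqref{mainest}.

\section{Proof of the borderline estimates, Theorem \ref{border}}\label{sec_border}

Estimate \eqref{Lq} for $q\ge4$ follows from Theorem \ref{pointwise} and \eqref{G2}, since $\alpha/(4\sigma)\le qE/(128\pi)$. Smaller $q$ follow from H\"older's inequality. If $f=0$, Theorem \ref{pointwise} gives $|\nabla u(x)|\le Ce^{\kappa I(x,2)}$. As $32\pi\kappa^2=1/\pi$, Adams' inequality \eqref{adams} then yields \eqref{MT}.

For \eqref{orlicz} we need a one-dimensional inequality. It expresses the fact that the bound $W(t)\le\sqrt{\alpha t}$ can be nearly attained only at comparable values of $t$.

\begin{lemma}\label{endpoint}
Let $\omega\ge0$, $\int_0^\infty\omega^2=\alpha\in(0,\infty)$ and $W(t)=\int_0^t\omega$. Then, with an absolute constant,
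$$\int_0^\infty\omega(t)^2e^{-2\sqrt{\alpha t}}\int_0^te^{2(W(t)-W(s))}\,ds\,dt\le C.$$
\end{lemma}

\begin{proof}
Let $\ell=\ell(t)=\sqrt{t/\alpha}$, $\omega_t=\ell^{-1}1_{(0,t)}$ and $d(t)=\|\omega-\omega_t\|_2^2$. Expanding the square shows that $\sqrt{\alpha t}-W(t)=\ell d/2$. Thus $\sqrt{\alpha t}-(W(t)-W(s))$ is at least $\ell d/2$. It is also at least $\sqrt{\alpha t}-\sqrt{\alpha(t-s)}\ge s/(2\ell)$. Adding these two bounds and integrating in $s$, we see that the integral in the lemma is at most
$$2\int_0^\infty\omega^2\,\ell\, e^{-\ell d/2}\,dt .$$
Where $d\ge\alpha/4$ we have $\ell e^{-\ell d/2}\le C/\alpha$, so this set contributes at most $C$.

If $t<t'$ both lie in $S=\{d<\alpha/4\}$, then $2\alpha(1-\sqrt{t/t'})=\|\omega_t-\omega_{t'}\|_2^2<\alpha$. So there is $\ell_0$ with $\ell_0/2\le\ell\le2\ell_0$ on $S$. Since $d(t)\ge\int_t^\infty\omega^2$, the set $S$ contributes at most
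$$4\int_0^\infty\ell_0\,\omega(t)^2\exp\Big(-\frac{\ell_0}4\int_t^\infty\omega^2\Big)dt\le16 .$$
This proves the lemma.
\end{proof}

Let $\alpha=\|\Omega\|_2^2/(16\pi)\le4/3$ and $\Phi=\Phi_{16\pi\alpha}\ge\Phi_E$. Writing $l=\ln(e+t)\ge1$, we have $(1-e^{1-l})/\sqrt l\le1/\sqrt2$, and so
\begin{equation}\label{indices}
\frac{t\Phi'(t)}{\Phi(t)}=2-\sqrt\alpha\,\frac{1-e^{1-l}}{\sqrt l}\in[1.1,\,2].
\end{equation}
Take $F=|f|+\|u\|_{L^1(B_1)}$, use the notation of Lemma \ref{rearr}, and put $h=\omega G/(2\pi\kappa)$. Since $\Phi$ is increasing, the rearrangement inequality for products gives
$$\int_{B_1}\Phi(|\Omega|\cG F)\le4\pi\int_0^\infty e^{-2t}\Phi(e^th(t))\,dt .$$
Where $h\le(1+t)^{-1}$ the integrand is at most $(1+t)^{-2}$. Elsewhere $\sqrt{\ln(e+e^th)}\ge\sqrt{t-\ln(1+t)}\ge\sqrt t-1$, so the integrand is at most $C\omega^2G^2e^{-2\sqrt{\alpha t}}$. As $\|\varphi\|_2\le C$, \eqref{oneD} and Cauchy--Schwarz give
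$$G(t)^2\le C+C\int_0^te^{2(W(t)-W(s))}\,ds .$$
By Lemma \ref{endpoint} (or trivially if $\alpha=0$), $\int\Phi(|\Omega|\cG F)\le C$.

Take $U\subset\subset U'\subset\subset B_1$. Theorem \ref{pointwise} and \eqref{indices} now give $\int_{U'}\Phi(|\Delta u|)\le C$, and in particular $\|\Delta u\|_{L^1(U')}\le C$. On $U'$, $u$ is the sum of the Newtonian potential of $1_{U'}\Delta u$ and a harmonic function with $L^1$ norm at most $C$. Applying \eqref{CZorlicz} to the first and interior estimates to the second proves \eqref{orlicz}.

\section{Proof of the bounds on the threshold, Theorem \ref{threshold}}\label{sec_thr}

Both bounds come from the adjoint equation. Once the upper bounds are known, attainment follows from Lemma \ref{inverse}.

\subsection{The upper bounds}

If $0\ne a\in L^4(\R^2)$ solves \eqref{adj} on $\R^2$, then $a=\cS^*a$, and Lemma \ref{inverse} forces $\|\Omega\|_2^2\ge\Lambda_m$. Since $\Lambda_m$ is nonincreasing in $m$, it suffices to consider $m=2,3$.

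Use coordinates $x=e^{t+i\theta}$, and let $e_r=(\cos\theta,\sin\theta,0)$ and $e_\theta=\partial_\theta e_r$. Given a curve $\gamma(t)=(\phi(t),s(t))$, choose $\rho(t)>0$ with $\rho'=-\rho s\sin\phi$, and set
$$n=\sin\phi\,e_r+\cos\phi\,e_3,\qquad a=\rho n,\qquad b=\rho s\,e_\theta .$$
The one-form $\xi=(\nabla a+\nabla^\perp b)/\rho$ has components
\begin{align*}
\xi_t&=(\partial_ta-\partial_\theta b)/\rho=(\phi'+s\cos\phi)(\cos\phi\,e_r-\sin\phi\,e_3),\\
\xi_\theta&=(\partial_\theta a+\partial_tb)/\rho=(s'+(1-s^2)\sin\phi)\,e_\theta .
\end{align*}
Both are orthogonal to $n$. So $\Omega=n\otimes\xi-\xi\otimes n$ satisfies $\nabla a+\Omega a=-\nabla^\perp b$, and
$$\|\Omega\|_2^2=4\pi\int_\R|\gamma'+X(\gamma)|^2dt,\qquad X(\phi,s):=\big(s\cos\phi,\ (1-s^2)\sin\phi\big).$$
In the following cases $a$ and $b$ are smooth on $\R^2$ and $a\in L^4$, so \eqref{adj} holds on the whole plane.

First take $\phi=\pi/2$ and $s=\tanh t$. Then $a=2x/(1+|x|^2)$ and $b=2x^\perp(|x|^2-1)/(1+|x|^2)^2$. Only two components are involved, so $\Lambda_2\le16\pi\int\operatorname{sech}^4t\,dt=64\pi/3$.

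Next take $\phi=\arctan e^t$ and $s=\sin\phi$. Then $a=(x,1)/(1+|x|^2)$, $b=(x^\perp,0)/(1+|x|^2)$ and $\gamma'=X(\gamma)$. Hence
$$\|\Omega\|_2^2=16\pi\int_0^{\pi/2}\sin\phi\cos\phi\,(1+\cos^2\phi)\,d\phi=12\pi .$$
Replace $s$ by $s+\delta\zeta$, where $0\le\zeta\in C_c^\infty(\R)$ and $\zeta\not\equiv0$. Near $0$ and $\infty$ this changes $a$ and $b$ only by constant factors. Using $|\gamma'+X|^2=|\gamma'-X|^2+4X\cdot\gamma'$, we find that the derivative of $\|\Omega\|_2^2$ at $\delta=0$ is
$$16\pi\int(\partial_sX_1-\partial_\phi X_2)\phi'\zeta\,dt=16\pi\int s^2\cos\phi\ \phi'\zeta\,dt>0 .$$
Taking $\delta$ small and negative shows that $\Lambda_3<12\pi$.

\subsection{The lower bound}

We complete $a$ to a complex vector $w$, and bound the $\bar\partial$-energy of the induced map into complex projective space by its degree. Pulling back a K\"ahler form is a classical source of explicit thresholds; see \cite{MS} for conformal immersions. Here the Fubini--Study form would give $8\pi$, and we use a form adapted to the antisymmetry.

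On $\C^n\setminus\{0\}$, $n\ge2$, let $w\cdot v=\sum w_jv_j$, $P=|w|^2$ and $Q=|w\cdot w|$. Define
$$\Theta=\ln(P+Q)+\frac P{P+Q},\qquad L_w(v)=\sum_{j,k}\frac{\partial^2\Theta}{\partial w_j\partial\bar w_k}(w)\,v_j\bar v_k .$$

\begin{lemma}\label{levi}
The function $\Theta$ is $C^2$, and $L_w\ge0$. With $a=\re w$ we have $|a|^2L_w(v)\le\frac32|v|^2$ for all $v$, and
$$|a|^2L_w(v)\le\tfrac34|v|^2\qquad\text{if }v\cdot a=0 .$$
\end{lemma}

\begin{proof}
We have $\Theta=\ln P+g(Q/P)$, where $g(t)=\ln(1+t)+(1+t)^{-1}$ satisfies $g'(0)=0$. As $Q/P$ is the modulus of a smooth function, $\Theta$ is $C^2$. From $\Theta(\lambda w)=\Theta(w)+\ln|\lambda|^2$ for $\lambda\in\C\setminus\{0\}$ we get
\begin{equation}\label{euler}
\sum_jw_j\frac{\partial\Theta}{\partial w_j}=1 .
\end{equation}
So $w$ lies in the kernel of $L_w$. Also $L_{\lambda w}=|\lambda|^{-2}L_w$.

After a dilation and a real orthogonal transformation, $w=e^{i\vartheta}w_0$ with $w_0=e_1+ise_2$ and $s\in[0,1]$. Then $L_w=L_{w_0}$, and $a=\cos\vartheta\,e_1-s\sin\vartheta\,e_2$ has $|a|\le1$. We claim that
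\begin{equation}\label{Lformula}
L_{w_0}(v)=\frac34|v_2-isv_1|^2+\frac{3-s^2}4\sum_{j\ge3}|v_j|^2 .
\end{equation}
By continuity we may assume $s<1$. At $w_0$ we have $P=1+s^2$ and $Q=1-s^2$. Subtracting $v_1w_0$ from $v$, and using the symmetries $w_j\mapsto-w_j$ for $j\ge3$, reduces \eqref{Lformula} to the cases $v=e_j$, $j\ge2$.

Along $w_0+\zeta e_j$ with $j\ge3$, we have $P=1+s^2+|\zeta|^2$ and $Q=1-s^2+\re\zeta^2+O(|\zeta|^4)$. So $L_{w_0}(e_j)=\partial\Theta/\partial P=\frac12+\frac Q4=\frac{3-s^2}4$. Along $w_0+\zeta e_2$, at $\zeta=0$, we have $P_\zeta=-is$, $Q_\zeta=is$, $P_{\zeta\bar\zeta}=1$ and $Q_{\zeta\bar\zeta}=s^2/Q$. Thus $(P+Q)_\zeta=0$ and $(P+Q)_{\zeta\bar\zeta}=1/Q$, so $L_{w_0}(e_2)=\frac1Q\big(\frac12-\frac P4\big)+\frac12=\frac34$. This proves \eqref{Lformula}.

In general $|v_2-isv_1|^2\le2(|v_1|^2+|v_2|^2)$. If $v\cdot a=0$ and $a\ne0$, then $(v_1,v_2)=\lambda(a_2,-a_1)$ for some $\lambda\in\C$. In that case $|v_2-isv_1|^2=|\lambda|^2(a_1^2+s^2a_2^2)\le|v_1|^2+|v_2|^2$.
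\end{proof}

Let $\Omega$ be a competitor in \eqref{Lambda}, and choose antisymmetric $\Omega^\nu\in C_c^\infty$ converging to $\Omega$ in $L^2$. The operators $\cS_\nu$ associated with $\Omega^\nu$ are compact by Rellich's theorem, and converge to $\cS$ in norm. So $\cS^*$ is compact and has the eigenvalue $1$. Nonzero eigenvalues of compact operators persist under perturbation. Hence there are complex numbers $c_\nu\to1$ and nonzero $a=a^\nu\in L^4(\R^2,\C^m)$ with
$$a=\sum_kR_k*G_k,\qquad G_k=c_\nu\Omega^\nu_ka .$$
Split $G=G'+G''$ with $G'=(\re c_\nu)\Omega^\nu a$. From now on regard $a$, $G'_k$ and $G''_k$ as real vectors in $\R^{2m}$. By \eqref{anti},
\begin{equation}\label{Gsplit}
\langle G_k',a\rangle=0,\qquad|G'|\le\frac{|c_\nu|}{\sqrt2}|\Omega^\nu||a|,\qquad|G''|\le\frac{|\im c_\nu|}{\sqrt2}|\Omega^\nu||a| .
\end{equation}
Define $w:\C\to\C^{2m}$ by $w=-\frac1{2\pi z}*(G_1+iG_2)$. Then $\re w=a$ and $\bar\partial w=-\frac12(G_1+iG_2)$. Lemma \ref{levi}, \eqref{Gsplit} and the triangle inequality for $L_w^{1/2}$ give
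\begin{equation}\label{Lbound}
L_w(\bar\partial w)\le\frac3{32}\big(|c_\nu|+\sqrt2|\im c_\nu|\big)^2|\Omega^\nu|^2\qquad\text{where }w\ne0 .
\end{equation}
(Where $a=0$, the left-hand side vanishes.)

The map $w$ is smooth by elliptic regularity. Near infinity it is holomorphic and tends to zero. Also $|\bar\partial w|\le C_\nu|w|$, so by unique continuation $w$ vanishes to infinite order nowhere (Appendix \ref{app_other}). At a zero $z_j$ the leading Taylor polynomial must then be holomorphic, that is, a nonzero vector times $(z-z_j)^{d_j}$. At infinity the leading term is a nonzero vector times $z^{-d}$ with $d\ge1$. In particular there are finitely many zeros.

Away from the zeros, the one-form $\eta=\im\sum_k\frac{\partial\Theta}{\partial w_k}(w)\,dw_k$ satisfies
$$d\eta=2\big(L_w(\partial w)-L_w(\bar\partial w)\big)\,dx_1\wedge dx_2 .$$
By \eqref{euler}, its integral tends to $2\pi d_j$ over small circles about $z_j$, and to $-2\pi d$ over large circles. Since $L_w(\partial w)\ge0$, Stokes' theorem gives
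$$\int L_w(\bar\partial w)\ge\pi\Big(d+\sum_jd_j\Big)\ge\pi .$$
Inserting \eqref{Lbound} and letting $\nu\to\infty$, we conclude that $\|\Omega\|_2^2\ge32\pi/3$.

\section{The estimates cannot be improved}\label{sec_sharp}

\subsection{Failure at the threshold}

Let $\Omega$ and $u$ attain \eqref{Lambda}, and let $g=-\Delta u\in L^{4/3}$. Given $p\in(1,2)$, fix $s\in(1,p)$. Write $\Omega=\Omega'+\Omega''$, where $\Omega'$ is bounded with compact support, and $\Omega''$ is so small in $L^2$ that its operator $\cS''$ is a strict contraction on both $L^s$ and $L^{4/3}$. Then $(1-\cS'')g=\Omega'.\nabla u\in L^s\cap L^{4/3}$, and the Neumann series shows that $g\in L^s$. Hence $\nabla u\in L^{2s/(2-s)}(\R^2)$, and $|u(x)-u(0)|=O(|x|^{2-2/s})$.

The functions $u_\lambda(x)=u(\lambda x)-u(0)$ solve \eqref{eqn} on $B_1$ with $f=0$ and potentials of energy at most $\Lambda_m$. As $\lambda\to\infty$, we have $\|u_\lambda\|_{L^1(B_1)}=O(\lambda^{2-2/s})$, while
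$$\|\nabla^2u_\lambda\|_{L^p(B_{1/2})}=\lambda^{2-2/p}\|\nabla^2u\|_{L^p(B_{\lambda/2})}.$$
Since $\nabla^2u\not\equiv0$, this shows that $C_m(p,E)=\infty$ for $E\ge\Lambda_m$.

\subsection{Examples below the threshold}

In this subsection the constants are absolute unless $E$ is said to be fixed.

First take $\Omega=0$ and $f=\delta^{-2/p}1_{B_\delta}e_1$, and let $-u$ be the Newtonian potential of $f$. Then $\|f\|_p+\|u\|_{L^1(B_1)}\le C$, and $|\nabla^2u|=c\,\delta^{2-2/p}|x|^{-2}$ outside $B_\delta$. Letting $\delta\to0$ gives
\begin{equation}\label{laplace}
C_m(p,E)\ge c(p-1)^{-1/p}\ge c/(p-1).
\end{equation}

The remaining examples have the same equivariant form as the non-Lipschitz solution in \cite{Sh}. Identify $\R^2$ with $\C$, view it as a subspace of $\R^m$, and let $J\in so(m)$ be multiplication by $i$ on this subspace and zero on its complement. Write $z=e^{-t+i\theta}$. Let $0<E<\Lambda_m$ and $\alpha=E/(16\pi)\le4/3$. Take $T$ with $\alpha T\ge C_0$, a large absolute constant, and put $\lambda=\sqrt{\alpha/(T+3)}$. Then
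$$\lambda\le\tfrac23,\qquad3\le\sqrt{\alpha T}-1\le\lambda T\le\sqrt{\alpha T}.$$
Let $\zeta(t)$ equal $1$ on $[0,T]$, vanish on $[T+1,\infty)$, and be affine in between. Define
$$Y=\exp\Big(\lambda\int_0^t\zeta\Big),\qquad\omega=\frac{2Y'-Y''}{2Y},\qquad v=Y(t)z,\qquad\Omega=-2\omega(t)J\,d\theta .$$
Then $v\in W^{2,\infty}(B_1)$, $|v|\le1$, and
$$-\Delta v=(2Y'-Y'')\frac z{|z|^2}=\Omega.\nabla v .$$
The function $\omega=\lambda\zeta-\frac\lambda2\zeta'-\frac{\lambda^2}2\zeta^2$ lies in $[0,\lambda]$ on $(0,T)$, lies in $[0,\frac32\lambda]$ on $(T,T+1)$, and vanishes afterwards. Hence
$$\|\Omega\|_2^2=16\pi\int\omega^2\le E,\qquad\kappa I(0,2)=\int\omega\le\lambda T+1 .$$
On the disc $\{t>T+1\}$ we have $|\nabla v|\ge e^{\lambda T}$. Fix $E$ and let $T\to\infty$. Looking near the origin shows that $\kappa$ cannot be lowered in Theorem \ref{pointwise}. Moreover, with $\beta$ in place of $32\pi$, the integral in \eqref{MT} for $v/\pi$ is at least $\exp\big(\frac{\beta T}{16\pi}-2T-O(\sqrt T)\big)$. This is unbounded if $\beta>32\pi$.

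Next take a smooth $\chi:[0,\infty)\to[0,1]$ with $\chi(0)=0$ and $\chi=1$ on $[1,\infty)$, and let
$$u=\lambda^{-1/2}\chi(\lambda t)\,v .$$
This solves \eqref{eqn} with the same $\Omega$ and with
$$f=\lambda^{1/2}\big(2(1-\lambda)\chi'(\lambda t)-\lambda\chi''(\lambda t)\big)Y\frac z{|z|^2}.$$
Since $f$ is supported where $t\le1/\lambda$, and $\chi(\lambda t)\le C\lambda t$, we have $\|f\|_2+\|u\|_{L^1(B_1)}\le C$. On the annulus $S=\{T-1/\lambda<t<T\}\subset B_{1/2}$ we have $u=\lambda^{-1/2}|z|^{-\lambda}z$. Thus, up to absolute factors,
\begin{equation}\label{onS}
|\nabla u|\approx\lambda^{-1/2}e^{\sqrt{\alpha T}},\qquad|\nabla^2u|\approx\lambda^{1/2}e^{\sqrt{\alpha T}}\,|z|^{-1}\qquad\text{on }S.
\end{equation}
With $\sigma=\frac{2-p}p=\frac2q$, integration gives
$$\|\nabla^2u\|_{L^p(S)}\ge c\,e^{\sqrt{\alpha T}-\sigma T},\qquad\|\nabla u\|_{L^q(S)}\ge c\,\lambda^{-1/2}e^{\sqrt{\alpha T}-\sigma T}.$$

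If $\alpha/\sigma\ge2\sqrt{C_0}$, we may choose $T=\alpha/(4\sigma^2)$. Then both exponents equal $\alpha/(4\sigma)$, while $\lambda\le2\sigma$ and $p\ge4/3$. By the computation \eqref{exponent}, the first inequality proves \eqref{lower} in this case. If $\alpha/\sigma<2\sqrt{C_0}$, or $E=0$, the exponential in \eqref{lower} is bounded and \eqref{laplace} suffices. The second inequality shows that, for fixed $E$, \eqref{Lq} is attained up to a constant for all large $q$.

Finally fix $E$, divide $u$ by an absolute constant so that $\|f\|_2+\|u\|_{L^1(B_1)}\le1$, and let $T\to\infty$. By \eqref{onS}, $\int_S|\nabla^2u|^2\ge c\,e^{2\sqrt{\alpha T}}$, and $\ln(e+|\nabla^2u|)=T+O(\sqrt T)$ on $S$. So $\int_S\Phi_E(|\nabla^2u|)$ stays bounded away from zero, while $\inf_S|\nabla^2u|\to\infty$. Hence $\int_{B_{1/2}}\Psi(|\nabla^2u|)\to\infty$ whenever $\Psi/\Phi_E\to\infty$. This completes the proofs of Theorems \ref{main} and \ref{border}.

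\appendix
\section{Background and supporting results}

\subsection{Singular integrals}

Let $N$ be the Newtonian potential on $\R^2$. The Calder\'on--Zygmund theorem gives
\begin{equation}\label{CZ}
\|\nabla^2N[g]\|_p\le\frac C{p-1}\|g\|_p\qquad(1<p\le2).
\end{equation}
By the Orlicz form of the Marcinkiewicz theorem \cite[Chapter XII, \S4]{Z}, if $1.1\le t\Phi'(t)/\Phi(t)\le2$ for all $t>0$, then with an absolute constant
\begin{equation}\label{CZorlicz}
\int\Phi(|\nabla^2N[g]|)\le C\int\Phi(|g|).
\end{equation}
We also have, uniformly for $1\le p\le4/3$ and $q=\frac{2p}{2-p}$,
\begin{equation}\label{jac}
\|\nabla^2N[\nabla^\perp b.\nabla v]\|_p\le C\|\nabla b\|_2\|\nabla v\|_q .
\end{equation}
Indeed, the map $X\mapsto\nabla^2N[\nabla^\perp b.\nabla\Delta^{-1}\dv X]$ has norm at most $C\|\nabla b\|_2$ from $L^2$ to $L^1$, by the Hardy space estimate for Jacobians \cite{CLMS}. The same bound holds from $L^4$ to $L^{4/3}$ by \eqref{CZ}. The Riesz--Thorin theorem gives \eqref{jac}.

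\subsection{The inequalities of Moser and Adams}

Moser \cite{Mo} proved that $\int_0^\infty e^{y(\tau)^2-\tau}d\tau\le C$ for absolutely continuous $y$ with $y(0)=0$, $y'\ge0$ and $\int y'^2\le1$. Suppose $Z(0)=0$, $Z'\ge0$, $\int Z'^2\le A$ and $\sigma>0$. Using $2Z\le\frac{2\sigma}AZ^2+\frac A{2\sigma}$ and taking $y(\tau)=\sqrt{2\sigma/A}\,Z(\tau/2\sigma)$, we obtain
\begin{equation}\label{moser}
\int_0^\infty e^{2Z(\tau)-2\sigma\tau}\,d\tau\le\frac C\sigma\,e^{A/(2\sigma)} .
\end{equation}
The planar case of \cite[Theorem 2]{Ad} states that for $0\ne g\in L^2(B_1)$,
\begin{equation}\label{adams}
\int_{B_1}\exp\bigg(\frac1{\pi\|g\|_2^2}\Big(\int_{B_1}\frac{|g(y)|}{|x-y|}\,dy\Big)^2\bigg)dx\le C .
\end{equation}

\subsection{Unique continuation, interpolation and absorption}\label{app_other}

By Carleman's unique continuation theorem for systems, a smooth map $w:\C\to\C^n$ with $|\bar\partial w|\le C|w|$ which vanishes to infinite order at a point is identically zero; see \cite[\S2]{FHS}.

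The Gagliardo--Nirenberg inequality gives, for $t\in[\frac12,1]$ and $\delta\in(0,1]$,
\begin{equation}\label{GN}
\|u\|_{W^{1,4/3}(B_t)}\le\delta\|\nabla^2u\|_{L^{4/3}(B_t)}+C\delta^{-3/2}\|u\|_{L^1(B_t)} .
\end{equation}

\begin{lemma}[{\cite[Chapter V, Lemma 3.1]{Gi}}]\label{absorb}
Let $\varphi\ge0$ be bounded on $[s_0,t_0]$, and suppose $\varphi(s)\le\frac12\varphi(t)+\Gamma(t-s)^{-k}$ whenever $s_0\le s<t\le t_0$. Then $\varphi(s_0)\le C(k)\Gamma(t_0-s_0)^{-k}$.
\end{lemma}

\end{document}
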